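\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\g{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}}
\def\p{{\mathfrak p}}
\def\cE{{\cal E}}
\def\cI{{\cal I}}
\def\cN{{\cal N}}
\def\cO{{\cal O}}
\def\cQ{{\cal Q}}
\def\cS{{\cal S}}
\def\Hom{{\rm Hom}}
\def\proof{{\noindent{\it Proof.\ \ }}}
\newtheorem{Th}{THEOREM}[section]
\newtheorem{prop}[Th]{PROPOSITION}
\newtheorem{lemma}[Th]{LEMMA}
\numberwithin{equation}{section}

\begin{document}
\title{Equivariant K-Theory of Quasi-Hamiltonian Spaces and of Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group and $\Phi:M\to G$ a group-valued moment map on a compact manifold. We determine exactly when $K_G^*(M)$ is a free module over the representation ring. In that case, under a rationality condition, we compute the integral ring $K_G^*(\Phi^{-1}(1))$ from fixed point data; a complete set of relations is produced by Hecke operators. This gives the equivariant $K$-theory ring of the space of flat $G$-connections on a closed oriented surface, for every $G$ and every genus. We also answer a question of Bott, Tolman and Weitsman.
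\end{abstract}

\section{Introduction}

For a compact simply connected Lie group $G$ acting on itself by conjugation, Brylinski and Zhang \cite{bz} proved the formula
$$K_G^*(G)\cong \Omega^*_{R(G)/\Z}.$$
So this ring is a free $R(G)$-module, even when the cohomology of $G$ has torsion. They showed that freeness fails for $PSU(3)$. Their model was a finite group, where $K^0_G(G)\otimes\C$ consists of the invariant functions on commuting pairs and carries an action of $SL(2,\Z)$.

An element of $G$ is a flat connection on a circle, and a commuting pair is a flat connection on a torus. Two questions present themselves. For which $G$-spaces does freeness persist? And what is the ring $K_G^*(\Hom(\pi_1\Sigma,G))$ for a surface $\Sigma$? Both belong to the theory of quasi-Hamiltonian spaces \cite{amm}. Such a space is a $G$-manifold $M$ with a moment map $\Phi:M\to G$. For $M=G^{2g}$ the map $\Phi$ is the product of commutators, and $\Phi^{-1}(1)=\Hom(\pi_1\Sigma,G)$.

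For an ordinary moment map, three theorems compute the cohomology of the quotient: Kirwan's theorems on freeness and on surjectivity \cite{ki1}, and the description of the kernel by Tolman and Weitsman \cite{tw}. Harada and Landweber \cite{hl1} \cite{hl2} gave versions in $K$-theory. For group-valued moment maps, surjectivity is due to Bott, Tolman and Weitsman \cite{btw}, and in $K$-theory to Harada and Selick \cite{hs}, who pose the problem of computing the $K$-theory of the quotients. The other two theorems have been missing. For flat connections, the kernel is the subject of Mumford's problem on the relations among the classes of Atiyah and Bott \cite{ab}. It was solved in cohomology by Kirwan \cite{ki2} for bundles of rank two and by Earl and Kirwan \cite{ek} for vector bundles of any rank; we know of no published solution for a general group. For commuting pairs, Adem and G\'omez \cite{ag} computed the integral $K$-theory for $SU(2)$, and Gritschacher \cite{gr} studied the equivariant cohomology ring for $GL_n$.

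We supply both missing theorems, over the integers, for simple $G$. Theorem 3.1 says that $K_G^*(M)$ is free over $R(G)$ if and only if $\Phi$ kills the Brylinski--Zhang classes $d\rho\in K^1_G(G)$ and the fixed set of a maximal torus has torsion free $K$-theory. The freeness of $K_G^*(G)$ is a special case. Theorem 3.2, our main result, then presents $K_G^*(\Phi^{-1}(1))$ as a ring of functions on a discrete subset of the Cartan subalgebra, modulo the images of explicit difference operators. It requires $\Phi$ to send the fixed points to elements of finite order. For a closed surface this is automatic, and the answer is written in terms of the root system and the genus alone (Theorem 8.1).

In \cite{btw} the generators of $H_G^*(\Phi^{-1}(1);\Q)$ are found under the hypothesis that $\Phi$ kills the odd generators of $H_G^*(G;\Q)$. It is proved there that this always holds for $SU(2)$, and the general case is left as a question. Theorem 3.3 answers it: the hypothesis always holds if $G$ has no outer automorphism, and it can fail for every other $G$.

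The proofs take place on the homotopy fibre $F$ of $\Phi$. Its $K$-homology is a module over that of $\Omega G$, hence a sheaf on a smooth group scheme. This point of view comes from \cite{bfm} and \cite{te}. By counting critical points of the energy we show that the sheaf has the expected rank on each component of each fibre. The vanishing of the $\Phi^*d\rho$ makes it invariant under translation, so it is locally free. Then we show that Schubert varieties in $\Omega G$ carry the Thom classes of distant critical sets onto those of all the others. For $F=\Omega G$ this is the translation rule of affine Schubert calculus \cite{lss}. As in \cite{ki2}, a family of relations which reaches every Thom class is complete.

\section{Background}

Throughout, $G$ is compact, simple and simply connected, of rank $r$, with maximal torus $T$ and Weyl group $W$. The kernel of $\exp:\ft\to T$ is the coroot lattice $Q^\vee$, and $\g$ carries the basic inner product. We put $R=R(G)=\Z[\rho_1,\dots,\rho_r]$, with $\rho_i$ the fundamental representations, and $R_T=R(T)$. The fraction field of $R_T$ is $\cQ$.

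\subsection{Equivariant $K$-theory}

We write $K_*^T$ for the homology theory of the equivariant spectrum $KU_T$. The following facts are standard.

1. $R_T$ is free of rank $|W|$ over $R$ \cite{st2}, and $K_T^*(X)=R_T\otimes_RK_G^*(X)$ for a $G$-space $X$ \cite{mc}. If $K_T^*(X)$ is a torsion free $R_T$-module, then $K_G^*(X)=K_T^*(X)^W$ \cite{hls}.

2. Every orbit of $T$ is a product of unit circles in characters. Hence $KU_T$ generates its category of modules, and the K\"unneth and universal coefficient spectral sequences of \cite{ekmm} apply. If $K_*^T(X)$ is projective, then $KU_T\wedge X_+$ is a retract of a free module and $K_T^*(X)=\Hom_{R_T}(K_*^T(X),R_T)$.

3. Let $S\subset T$ be a subtorus. The inclusion $X^S\subset X$ induces an isomorphism on $K^T_*$ after inverting all $1-e^\mu$ with $\mu|_S\ne0$. These elements are not zero divisors on $K_T^*(Y)$ if $Y$ is compact and $S$ acts trivially on it.

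4. Let $H\supset T$ be connected, let $X$ be a $T$-space over $G/H$, and let $X'$ be its pullback to $G/T$. Holomorphic induction \cite{at} makes $K_*^T(X)$ a retract of $K_*^T(X')$, naturally in $X$.

\subsection{Based loops}

Let $PG$ be the space of paths $\gamma:[0,1]\to G$ of finite energy $f(\gamma)=\int|\gamma'|^2$ which start at $1$. The closed ones form a group $\Omega G$ under pointwise multiplication. We identify $\kappa\in Q^\vee$ with the loop $s\mapsto\exp s\kappa$. For the following facts see \cite{ps}, Chapter 8.

The Pontryagin ring $A=K^T_*(\Omega G)$ is even and is free over $R_T$ on the Schubert classes. The image in $A$ of the homology of $\{f\le t^2\}$ is a summand of rank
$$v(t)=\#\{\kappa\in Q^\vee:|\kappa|\le t\}.$$
By localization, $A$ is a subring of the group ring $\cQ[Q^\vee]$. So it is a commutative Hopf algebra and a domain. We put $J={\rm Spec}\,A$.

For dominant $\nu\in Q^\vee$ let $X_\nu\subset\Omega G$ be the $G$-stable Schubert variety of $\nu$. On it $f\le|\nu|^2$, with equality only on the conjugates of $\nu$. The point $\nu$ is smooth. If $L$ is its centralizer, the tangent space there is
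\begin{equation}\label{tan}
V_\nu\cong N^0_\nu\oplus\g/{\rm Lie}\,L,
\end{equation}
where $N_\nu^0$ is the negative space of the Hessian of $f$ on $\Omega G$.

\subsection{Group-valued moment maps}

A quasi-Hamiltonian space \cite{amm} is a compact $G$-manifold $M$ with an invariant $2$-form $\omega$ and an equivariant map $\Phi:M\to G$, such that $d\omega$ is the pullback of the Cartan $3$-form,
\begin{equation}\label{mom}
\iota(\xi_M)\omega=\tfrac12\Phi^*\langle\theta^L+\theta^R,\xi\rangle\qquad(\xi\in\g),
\end{equation}
and $\ker\omega=\{\xi_M:{\rm Ad}_\Phi\xi=-\xi\}$. Here $\theta^L,\theta^R$ are the Maurer--Cartan forms. The last axiom implies $\ker\omega\cap\ker d\Phi=0$. We put
$$Z=\Phi^{-1}(1),\qquad F=\{(x,\gamma)\in M\times PG:\gamma(1)=\Phi(x)\},\qquad F_t=\{f\le t^2\}\subset F.$$
Thus $F_0=Z$. Left multiplication gives an equivariant action $m:\Omega G\times F\to F$, with quotient map $p:F\to M$. The triangle inequality gives
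\begin{equation}\label{tri}
f(\ell\cdot z)^{1/2}\le f(\ell)^{1/2}+f(z)^{1/2}\qquad(\ell\in\Omega G,\ z\in F).
\end{equation}

For $\beta\in\ft$ let $L_\beta$ be its centralizer and $M^\beta$ the zero set of $\beta_M$. Put
$$Z_\beta=\{(x,\ s\mapsto\exp s\beta):\ x\in M^\beta,\ \Phi(x)=\exp\beta\}.$$
The critical set of $f$ on $F$ is the disjoint union of the $G\times_{L_\beta}Z_\beta$ over dominant $\beta$; we call $|\beta|$ a critical level if $Z_\beta\neq\emptyset$. Let $N_\beta$ be the negative bundle of the Hessian along $Z_\beta$. No nonzero vector of $N_\beta$ is fixed by $\beta$. So $N_\beta$ is a complex $L_\beta$-bundle, and its Euler class $e_\beta\in K^0_{L_\beta}(Z_\beta)$ is not a zero divisor.

\begin{Th} {\rm \cite{btw} \cite{hs}} If $t$ is not a critical level, $F_t$ has the $G$-homotopy type of a compact $G$-manifold with boundary. If $t_-<t<t_+$ and $t$ is the only critical level in $[t_-,t_+]$, there is an exact sequence
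$$0\to\bigoplus_{\beta\ {\rm dominant},\ |\beta|=t}K^*_{L_\beta}(Z_\beta)\to K_G^*(F_{t_+})\to K_G^*(F_{t_-})\to0.$$
The first map, followed by restriction to the $Z_\beta$, is the sum of the multiplications by the $e_\beta$.
\end{Th}

It follows that $K_G^*(F)\to K_G^*(Z)$ is onto, and that a class which vanishes on every $Z_\beta$ with $|\beta|\le t$ vanishes on $F_t$.

We need to know how the $Z_\beta$ repeat. Let $S\subset T$ be a subtorus, with Lie algebra $\fs$ and centralizer $L$. On $F^S$ let $h_S$ be the orthogonal projection of $\int\gamma^{-1}\gamma'$ to $\fs$. For $\xi\in\fs$ the form $\langle\theta^L,\xi\rangle$ is closed on $L$, and by (\ref{mom}) its pullback to $M^S$ is zero. So $h_S$ is locally constant. Its values lie in finitely many cosets of the projection of $Q^\vee$, hence in finitely many cosets of $Q^\vee\cap\fs$. We write $F^S_\beta=h_S^{-1}(\beta)$. Multiplication by $\kappa\in Q^\vee\cap\fs$ is an $L$-homeomorphism $F^S_\beta\to F^S_{\beta+\kappa}$.

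In particular $\Phi$ is locally constant on $M^T$, and $F^T$ deforms onto the disjoint union of the sets
$$M^T_\lambda=\{x\in M^T:\Phi(x)=\exp\lambda\},\qquad\lambda\in\ft.$$

Let $\cS$ be the finite set of identity components of intersections of $T$-stabilizers of points of $M\times\g$, together with $T$. Let $S_\beta$ be the smallest member of $\cS$ whose Lie algebra contains $\beta$. If $S=S_\beta$, then $M^\beta=M^S$, the centralizer of $S$ is $L_\beta$, and $Z_\beta\subset F^S_\beta$. So the nonempty $Z_\beta$ fall into finitely many classes under translation by the lattices $Q^\vee\cap{\rm Lie}\,S_\beta$. We call $\beta$ {\it generic} if $S_\beta=T$; then $L_\beta=T$ and $Z_\beta=M^T_\beta$. The number of non-generic $\beta$ with $|\beta|\le t$ and $Z_\beta\ne\emptyset$ is $O(t^{r-1})$.

\section{Construction of $H_\nu$ and main results}

For a representation $\rho$ on $V$, the automorphism $(g,w)\mapsto(g,\rho(g)w)$ of $G\times V$ defines a class $d\rho\in K_G^1(G)$, and $d$ is a derivation \cite{bz}. Put $n=\dim H^*(M^T;\Q)$.

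\begin{Th} For a quasi-Hamiltonian space $M$ the following are equivalent.

{\rm (a)} $K_G^*(M)$ is a free $R(G)$-module.

{\rm (b)} $K^*(M^T)$ is torsion free, and $\Phi^*d\rho_i=0$ in $K^1_G(M)$ for $i=1,\dots,r$.

\noindent The rank is then $n$.
\end{Th}

Now we build the ring which computes $K_G^*(Z)$. Restriction to fixed points maps $K_T^*(F)$ to
$$\cE=\prod_{\lambda\in\ft}R_T\otimes K^*(M^T_\lambda).$$
We write the components of $y\in\cE$ as $y(\lambda)$. The Weyl group acts on $\cE$.

View $d\rho$ as an equivariant map from $G$ to the stable unitary group. Looping it gives $I_0(\rho)\in K^0_G(\Omega G)$. If $\rho$ has character $\sum m_\mu e^\mu$, then
\begin{equation}\label{izero}
I_0(\rho)(\kappa)=\sum m_\mu\langle\mu,\kappa\rangle e^\mu\qquad(\kappa\in Q^\vee).
\end{equation}
An {\it index class} for $\rho$ is a class $I(\rho)\in K_G^0(F)$ with
\begin{equation}\label{add}
m^*I(\rho)=I_0(\rho)\times1+1\times I(\rho).
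\end{equation}
One exists if $\Phi^*d\rho=0$. Indeed, a null-homotopy of $d\rho\circ\Phi$ closes up the path $d\rho\circ\gamma$ to a loop, and (\ref{add}) holds because pointwise multiplication is homotopic to concatenation. By (\ref{izero}) and (\ref{add}), the image of $I(\rho)$ in $\cE$ is determined by finitely many of its components.

Assume (b). Let $D\subset\cE$ be the subring generated by the image of $K_T^*(M)$ and by the exterior powers of $I(\rho_1),\dots,I(\rho_r)$. A {\it functional} is an element of $\bigoplus_\lambda\cQ\otimes K_*(M^T_\lambda)$; it takes values in $\cQ$ on $\cE$. Call it {\it integral} if it maps $D$ into $R_T$, and put
$$\overline D=\{y\in\cE:\ \hbox{every integral functional maps $y$ into }R_T\}.$$

For dominant $\nu\in Q^\vee$ choose a $G$-equivariant resolution $\tilde X_\nu\to X_\nu$ which is an isomorphism over the smooth locus. The Hecke operator $H_\nu$ on $K_G^*(F)$ is the pullback to $\tilde X_\nu\times F$ by $m$, followed by integration over $\tilde X_\nu$. On fixed points it is a difference operator:
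\begin{equation}\label{hecke}
(H_\nu y)(\lambda)=\sum_{\kappa\in Q^\vee}c_{\nu\kappa}\,y(\lambda+\kappa),\qquad [\cO_{X_\nu}]=\sum c_{\nu\kappa}[\kappa]\in\cQ[Q^\vee].
\end{equation}
The coefficients are given by Demazure's recursion \cite{kk} \cite{ku}. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\alpha_0$ the lowest root. Let $s_0,\dots,s_r$ be the reflections in the walls of the alcove, acting on $Q^\vee$ affinely and on $\cQ$ through their linear parts. Then, for the appropriate one of the two conjugate complex structures,
$$[\cO_{X_\nu}]=\delta_{i_1}\cdots\delta_{i_l}[0],\qquad\delta_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i),$$
where $s_{i_1}\cdots s_{i_l}$ is a shortest word taking $0$ to the antidominant point of $W\nu$.

For $C\ge0$, let $\cI_C$ be the additive group generated by all $H_\nu y$ such that $\nu$ is dominant, $y\in\overline D^{\,W}$, and
$$y(\lambda)=0\quad\hbox{whenever}\quad|\lambda|^2\le|\nu|^2+C.$$

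\begin{Th} Assume the conditions of Theorem 3.1. Then restriction to fixed points is a ring isomorphism $K_G^*(F)\cong\overline D^{\,W}$. If moreover $\Phi(M^T)$ consists of elements of finite order, then for all large $C$ the group $\cI_C$ is an ideal, independent of $C$, and
$$K_G^*(\Phi^{-1}(1))\cong\overline D^{\,W}/\cI_C$$
as algebras over $R(G)$.
\end{Th}

Since $\cI_C$ decreases with $C$, the ideal can also be written $\bigcap_C\cI_C$. We do not estimate how large $C$ must be.

\begin{Th} The following conditions on $G$ are equivalent.

{\rm (a)} $G$ has no outer automorphism.

{\rm (b)} $H_G^*(M;\Q)$ is free over $H^*(BG;\Q)$ for every quasi-Hamiltonian $M$.

{\rm (c)} $\Phi^*$ vanishes on $H_G^{\rm odd}(G;\Q)$ for every quasi-Hamiltonian $M$.
\end{Th}

Theorems 3.1 and 3.2 are proved in sections 4--6, and Theorem 3.3 in section 7.

\section{Module structure}

Put $\cN=K_*^T(F)$, a module over $A$. By localization $\cN\otimes\cQ$ is the space of functionals, which is free of rank $n$ over $\cQ[Q^\vee]$. The proof of the next lemma is postponed to section 6.

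\begin{lemma} {\rm (1)} $J$ is smooth and of finite type over $R_T$, of relative dimension $r$.

{\rm (2)} $d\rho\mapsto I_0(\rho)$ is an isomorphism $R_T\otimes_R\Omega^1_{R/\Z}\to{\rm Lie}\,J$.

{\rm (3)} $\cN$ is finitely generated over $A$, and there is a spectral sequence
$$E^2={\rm Tor}^A(\cN,R_T)\Rightarrow K_*^T(M)$$
whose edge map is $p_*$.
\end{lemma}

For a prime $\p\subset R_T$ with residue field $k$ we write $A_k=A\otimes k$ and $J_k={\rm Spec}\,A_k$.

\begin{prop} Suppose that $K^*(M^T)$ has no element whose order is the characteristic of $k$. Suppose also that there are $\sigma_1,\dots,\sigma_r\in R$ with $\Phi^*d\sigma_i=0$, whose differentials form a basis of $k\otimes_R\Omega^1_{R/\Z}$. Then $\cN$ is locally free of rank $n$ at every point of $J$ over $\p$.
\end{prop}

\proof {\it Step 1: a lower bound for the rank.} Let $x_1,\dots,x_c$ be a regular system of parameters at $\p$. Let $E_j$ be the $KU_T$-module obtained by localizing at $\p$ and taking the cones of $x_1,\dots,x_j$. As the coefficients are even, $x_1,\dots,x_j$ act trivially on $E_j$. The $A$-modules $\cN_j=(E_j)_*(F)$ fit into exact sequences
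$$0\to\cN_{j-1}/x_j\cN_{j-1}\to\cN_j\to\ker(x_j|\cN_{j-1})\to0,$$
so they are finitely generated.

Localize at the generic point $\eta$ of a component of $J_k$. By smoothness, $A_\eta$ is a regular local ring with parameters $x_1,\dots,x_c$. Let $n_j$ be the rank of $\cN_j$ over the domain $A_\eta/(x_1,\dots,x_j)$. The exact sequences give $n=n_0\le n_1\le\dots\le n_c$.

If $n_c=n$, then $\cN_\eta$ is free. To see this we descend from $\cN_c$, which is a vector space. Suppose that $\cN_j$ is free over $A_\eta/(x_1,\dots,x_j)$, and let $U\subset\cN_{j-1}$ consist of the elements killed by a power of $x_j$. Since $n_j=n_{j-1}$, the module $U/x_jU$ has rank zero. It embeds in $\cN_j$, so it vanishes, and $U=0$ by Nakayama's lemma. Thus $x_j$ is injective on $\cN_{j-1}$ with free cokernel $\cN_j$, and $\cN_{j-1}$ is free.

{\it Step 2: an upper bound.} For non-critical $t$, the universal coefficient spectral sequence and Theorem 2.1 give
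$$\dim_k(E_c)_*(F_t)\le\sum_{\beta\ {\rm dominant},\ |\beta|\le t}\dim_k{\rm Ext}^*_{R_T}\bigl(R_T\otimes_RK^*_{L_\beta}(Z_\beta),k\bigr).$$
For generic $\beta$ the module is free at $\p$, of rank $|W|\cdot{\rm rank}\,K^*(M^T_\beta)$. The other $\beta$ number $O(t^{r-1})$ and contribute finitely many isomorphism types of finitely generated modules. As $v(t)$ is a constant times $t^r$ up to $O(t^{r-1})$, we obtain
\begin{equation}\label{count}
\dim_k(E_c)_*(F_t)\le n\,v(t)+O(t^{r-1}).
\end{equation}

Suppose that $n_c>n$ on some component $J'$ of $J_k$. The ring $A_k$ is a product of domains, and $n_c\ge n$ on every component. So $\cN_c$ contains a submodule $A_k^n\oplus\cO(J')$, whose generators come from some $F_{t_0}$. Let $A_k(t)\subset A_k$ be the subspace of dimension $v(t)$ coming from loops of energy at most $t^2$. By (\ref{tri}), $A_k(t)$ times these generators comes from $F_{t+t_0}$. Also $A_k(t)A_k(t')\subset A_k(t+t')$. So, for some $\epsilon>0$ and all large $t$, the image of $A_k(t)$ in $\cO(J')$ contains all polynomials of degree at most $\epsilon t$ in $r$ algebraically independent elements. Hence $\dim(E_c)_*(F_{t+t_0})$ exceeds $n\,v(t)$ by a positive multiple of $t^r$, contradicting (\ref{count}). We conclude that $\cN$ is free at every generic point of $J_k$.

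{\it Step 3: translation.} With formal variables $u=(u_1,\dots,u_r)$ and total exterior powers $\Lambda_{u_i}$, put
$$\Theta=\prod_i\Lambda_{u_i}I(\sigma_i),\qquad\Theta_0=\prod_i\Lambda_{u_i}I_0(\sigma_i).$$
The class $\Theta_0$ is group-like, so it is a point of $J(R_T[[u]])$. Its derivatives at $u=0$ are the $I_0(\sigma_i)$. By Lemma 4.1 it identifies ${\rm Spf}\,k[[u]]$ with the formal neighbourhood of the identity in $J_k$.

By (\ref{add}), $m^*\Theta=\Theta_0\times\Theta$. So, modulo any power of $(u)$, cap product with $\Theta$ is an automorphism of $\cN[u]$ which covers the translation of $J$ by $\Theta_0$. The $n$-th Fitting ideal of $\cN$ is therefore invariant under this translation. If it vanished at a geometric point of $J_k$, it would vanish on the formal neighbourhood of that point in the fibre, hence on a whole component. Step 2 excludes this. So $\cN$ is generated by $n$ elements near each point of $J_k$. Since $A$ is a domain and $\cN$ has rank $n$, it is free there. Q.E.D.

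\medskip
\noindent{\it Proof of Theorem 3.1.} Assume (b). The proposition applies at every prime, so $\cN$ is projective over $A$. By Lemma 4.1(3),
\begin{equation}\label{fibre}
K_*^T(M)=\cN\otimes_AR_T.
\end{equation}
This is projective of rank $n$ over $R_T$, and so is its dual $K_T^*(M)$. By faithful flatness $K_G^*(M)$ is projective over $R$. It is free by the Quillen--Suslin theorem.

Assume (a). Then $K_T^*(M)$ is free, so it embeds in $R_T\otimes K^*(M^T)$, and the two agree after inverting all $1-e^\mu$ with $\mu\neq0$. Hence $K^*(M^T)$ is torsion free. The odd class $\Phi^*d\rho_i$ vanishes on $M^T$, where $\Phi$ is locally constant, so it is zero. Q.E.D.

\section{The Algebra Structure}

In this section the conditions of Theorem 3.1 hold. So $\cN$ is projective over $A$, hence over $R_T$, and $K_T^*(F)=\Hom(\cN,R_T)$ embeds in $\cE$.

\begin{lemma} $K_T^*(F)=\overline D$, and $K_G^*(F)=\overline D^{\,W}$.
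\end{lemma}

\proof It is enough to show that every integral functional lies in $\cN$. As $\cN$ is the intersection of its localizations at the primes $\p$ of height one, this follows if every nonzero $z\in\cN\otimes k$ pairs nontrivially with $D$, where $k$ is the residue field of such a prime.

The prime $\p$ contains $1-e^\alpha$ for at most one positive root $\alpha$. By localization, $A_\p$ comes from the loop group of a subgroup of semisimple rank at most one. So it is $(R_T)_\p[Q^\vee]$, with $([\alpha^\vee]-1)/(1-e^\alpha)$ adjoined if there is such a root; compare \cite{bfm}. Since $\alpha^\vee$ is primitive in $Q^\vee$, the ring $A_k$ is a domain.

Let ${\mathfrak a}$ be its augmentation ideal. By Krull's theorem there is a largest $d$ with $z\in{\mathfrak a}^d(\cN\otimes k)$. Form $\Theta$ from $\rho_1,\dots,\rho_r$ as in Step 3 above. Write $z=\sum a_jz_j$ with $a_j\in{\mathfrak a}^d$. Then
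$$p_*(\Theta\cap z)=\sum a_j(\Theta_0)\,p_*(\Theta\cap z_j).$$
By (\ref{fibre}), the term of degree $d$ in $u$ is the image of $z$ in
$${\mathfrak a}^d(\cN\otimes k)/{\mathfrak a}^{d+1}(\cN\otimes k)\cong k[u]_d\otimes K^T_*(M).$$
It is not zero. So $z$ is detected by a coefficient of $\Theta$ times a class of $K_T^*(M)$. Q.E.D.

\medskip
A critical set need not contain any fixed point of $T$. Nevertheless it is controlled by fixed points of only slightly greater energy.

\begin{lemma} There is a constant $C_0$ with the following property. If $y\in K_T^*(F)$ and $y(\lambda)=0$ for $|\lambda|^2\le|\beta|^2+C_0$, then $y|_{Z_\beta}=0$. Moreover, if $\Phi(M^T)$ consists of elements of finite order and $Z_\beta\neq\emptyset$, then $\beta\in Q^\vee\otimes\Q$.
\end{lemma}

\proof Suppose $Z_\beta\ne\emptyset$ and put $S=S_\beta$. Let a prime denote the localization which inverts the $1-e^\mu$ with $\mu|_S\ne0$. The module $\cN'_\beta=K_*^T(F^S_\beta)'$ is a summand of $\cN'$, so it is projective. Over $\cQ$ it is spanned by the $K_*(M^T_\lambda)$ for which $\lambda$ projects to $\beta$ in ${\rm Lie}\,S$. It is nonzero, because the class $1$ survives localization on any orbit in $F^S_\beta$. So there is such a $\lambda$ with $M^T_\lambda\neq\emptyset$, which gives the last assertion.

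Up to homotopy, $Z_\beta\to F^S_\beta$ factors through a finite $T$-complex $Y$ on which $S$ acts trivially. By compactness and projectivity, the map $KU_T\wedge Y_+\to(KU_T\wedge F^S_{\beta+})'$ factors through a free module of finite rank. The image of that module in $\cN'_\beta$ lies in the $\cQ$-span of the $K_*(M^T_\lambda)$ for $\lambda$ in a finite set $\Lambda_\beta$ of points projecting to $\beta$. If $y$ vanishes at these points, then $y|_Y$ is zero in $K_T^*(Y)'$. By fact 3 of section 2.1, $y|_Y=0$.

If $Z_{\beta+\kappa}$ is a translate of $Z_\beta$, with $\kappa\in Q^\vee\cap{\rm Lie}\,S$, we may take $\Lambda_{\beta+\kappa}=\Lambda_\beta+\kappa$. There are finitely many classes under translation, so $|\lambda-\beta|^2\le C_0$ for all $\lambda\in\Lambda_\beta$, with $C_0$ independent of $\beta$. Finally $|\lambda|^2=|\beta|^2+|\lambda-\beta|^2$. Q.E.D.

\begin{lemma} Let $\beta\ne0$ be dominant and rational, let $C\ge0$, and let $w\in e_\beta K^*_{L_\beta}(Z_\beta)$. There is an element of $\cI_C$ which restricts to $w$ on $Z_\beta$, and to zero on $Z_{\zeta}$ for every other dominant $\zeta$ with $|\zeta|\le|\beta|$.
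\end{lemma}

\proof Choose a large integer $N$ such that $\nu=N\beta$ lies in $Q^\vee$ and $\beta'=\beta+\nu$ satisfies $|\beta'|^2>|\nu|^2+C$. Put $L=L_\beta$. Multiplication by $\nu$ is an $L$-homeomorphism $Z_\beta\to Z_{\beta'}$, by which we identify these spaces. Given $b\in K_L^*(Z_\beta)$, Theorem 2.1 provides $y\in K_G^*(F)$ which vanishes on $F_t$ for all $t<|\beta'|$ and restricts to $e_{\beta'}b$ on $Z_{\beta'}$. Then $y(\lambda)=0$ for $|\lambda|<|\beta'|$, so $H_\nu y\in\cI_C$.

Let $\ell\in X_\nu$ and $z\in Z_\zeta$ with $|\zeta|\le|\beta|$. By (\ref{tri}), $f(\ell z)\le|\beta'|^2$. Equality forces $|\zeta|=|\beta|$ and makes $\ell$ a conjugate $\nu'\in\g$ of $\nu$. Then $f(\ell z)=|\nu'+\zeta|^2$, so $\nu'=N\zeta$. Thus equality occurs only for $\zeta=\beta$ and $\ell=\nu$.

It follows that $H_\nu y$ vanishes on $Z_\zeta$ for $\zeta\ne\beta$. By Theorem 2.1, its restriction $w_b$ to $Z_\beta$ is then a multiple of $e_\beta$. It also follows that $m^*y$ vanishes on $(\tilde X_\nu\setminus U)\times Z_\beta$, where $U$ is an open invariant disc around $\nu$. By the Thom isomorphism, $m^*y$ is the direct image of a class on $\{\nu\}\times Z_\beta$. Integration over $\tilde X_\nu$ shows that this class is $w_b$. Restricting to $\nu$ we get
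\begin{equation}\label{euler}
e(V_\nu)\,w_b=e_{\beta'}\,b,
\end{equation}
where $e(V_\nu)$ is the Euler class of the tangent space. Write $w_1=e_\beta\varepsilon$. As $e(V_\nu)$ is not a zero divisor, $w_b=e_\beta\varepsilon b$ for all $b$. It remains to show that $\varepsilon$ is a unit.

The circle generated by $\nu$ is central in $L$ and acts trivially on $Z_\beta$, so its weights grade the ring $K^*_L(Z_\beta)$. We may work on an open and closed subset where the weights of $N_\beta$ and $N_{\beta'}$ are constant. For a bundle $E$ without zero weights, let $\|E\|$ be the sum of the absolute values of the weights, one for each real plane. The highest and lowest terms of the Euler class of $E$ are units, and their degrees differ by $\|E\|$. From $e(V_\nu)e_\beta\varepsilon=e_{\beta'}$ we see that the highest and lowest terms of $\varepsilon$ are units, with degrees differing by $\|N_{\beta'}\|-\|N_\beta\|-\|V_\nu\|$. We show that this number is at most zero.

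Put $s_0=N/(N+1)$, and let $F'\subset F$ be the submanifold on which $\gamma(s_0)=1$. Its normal space is $\g$. Cutting paths at $s_0$ identifies $F'$ with $\Omega G\times F$. The energy becomes a positive combination of the energies of the two factors, and $Z_{\beta'}$ becomes $\{\nu\}\times Z_\beta$. So the negative space of the Hessian on $F'$ is $N_\nu^0\oplus N_\beta$. Restricting a quadratic form to a subspace lowers its index by at most the codimension. We apply this in each nontrivial isotypic component of the circle and use (\ref{tan}):
$$\|N_{\beta'}\|\le\|N_\beta\|+\|N^0_\nu\|+\|\g/{\rm Lie}\,L\|=\|N_\beta\|+\|V_\nu\|.$$
So $\varepsilon$ is homogeneous, and it is a unit. Q.E.D.

\medskip
\noindent{\it Proof of Theorem 3.2.} The first assertion is Lemma 5.1. Let $\cI$ be the kernel of the surjection $K_G^*(F)\to K_G^*(Z)$, and let $C\ge C_0$.

Suppose $y(\lambda)=0$ for $|\lambda|^2\le|\nu|^2+C$. By Lemma 5.2, $y$ vanishes on every $Z_\beta$ with $|\beta|\le|\nu|$, hence on $F_{|\nu|}$. Since $m(X_\nu\times Z)\subset F_{|\nu|}$, the class $H_\nu y$ vanishes on $Z$. So $\cI_C\subset\cI$.

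Conversely let $y\in\cI$. Let $t>0$ be a critical level such that $y$ vanishes on the critical sets of lower level. Its restriction to each $Z_\beta$ with $|\beta|=t$ is a multiple of $e_\beta$, and these $\beta$ are rational by Lemma 5.2. By Lemma 5.3 we can subtract an element of $\cI_C$ so that $y$ vanishes at level $t$ too. After finitely many steps, $y(\lambda)=0$ for $|\lambda|^2\le C$. Then $y=H_0y$ lies in $\cI_C$. Q.E.D.

\section{The proof of lemma 4.1}

We use the resolution attached to the alcove, as in \cite{kit} and \cite{ag}. The free loop group $LG$ acts on $PG$ by $h\cdot\gamma=h\gamma h(0)^{-1}$. For a face $\sigma$ of the alcove, with barycentre $\xi$, let $Y_\sigma$ be the space of paths ending in the conjugacy class $G/G_\sigma$ of $\exp\xi$. It is an orbit of $LG$, and it is $T$-homotopy equivalent to the affine flag variety of type $\sigma$. Filtering $G$ by the skeleta of the alcove gives a complex of $A$-modules
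$$C_d=\bigoplus_{\dim\sigma=d}K_0^T(Y_\sigma),\qquad0\le d\le r.$$

The Schubert classes of $Y_\sigma$ form a basis, indexed by the faces of type $\sigma$ in the decomposition of $\ft$ into alcoves. The projections between flag varieties send Schubert classes to Schubert classes \cite{kk} \cite{ku}. So $C_\bullet$ is the cellular chain complex of $\ft$ with coefficients in $R_T$. It is a resolution of $R_T$, split over $R_T$.

The pullback $Y'_\sigma$ of $Y_\sigma$ to $G/T$ has the equivariant section $gT\mapsto g\exp(s\xi)g^{-1}$. So $Y'_\sigma=\Omega G\times G/T$, and $K_*^T(Y'_\sigma)$ is free of rank $|W|$ over $A$. By fact 4 of section 2.1, each $C_d$ is a finitely generated projective $A$-module.

\medskip
\noindent{\it Proof of (1).} First, $A$ is finitely generated; the argument goes back to Bott \cite{bo}. A point of a Bott--Samelson resolution is given by elements $h_1,\dots,h_l$ of the $r+1$ compact subgroups of $LG$ of semisimple rank one. With $g_j=h_1(0)\cdots h_j(0)$, its image in $\Omega G$ is
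$$\prod_jg_{j-1}\bigl(h_jh_j(0)^{-1}\bigr)g_{j-1}^{-1}.$$
All factors lie in one fixed $G$-stable Schubert variety $X$. So the resolution factors through the multiplication $X^l\to\Omega G$, and $K_0^T(X)$ generates $A$.

Let $k$ be the residue field of a maximal ideal of $R_T$; it is finite. Then $C_\bullet\otimes k$ is a finite projective resolution of $k$ over $A_k$. So $J_k$ is regular at the identity, and therefore smooth. Since $A$ is flat over $R_T$, the scheme $J$ is smooth. It is irreducible and its generic fibre is a torus of dimension $r$. Q.E.D.

\medskip
\noindent{\it Proof of (2).} ${\rm Lie}\,J$ consists of the classes $y\in K_T^0(\Omega G)$ for which $\kappa\mapsto y(\kappa)$ is additive. So it is a submodule of $\Hom(Q^\vee,R_T)$, and it contains the $I_0(\rho_i)$ by (\ref{izero}).

For a root $\alpha$, the loops $0$ and $\alpha^\vee$ are homotopic in the corresponding $SU(2)$, which is centralized by $\ker e^\alpha$. Hence $y(\alpha^\vee)$ is divisible by $1-e^\alpha$. Now $\alpha^\vee$ is part of a basis of $Q^\vee$, and the $1-e^\alpha$ with $\alpha>0$ are pairwise coprime. So the determinant of any $r$ elements of ${\rm Lie}\,J$ is divisible by $\prod_{\alpha>0}(1-e^\alpha)$. The determinant of the $I_0(\rho_i)$ is the Jacobian of the fundamental characters, which is a unit times this product (\cite{st1}, section 8). By Cramer's rule they form a basis. Q.E.D.

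\medskip
\noindent{\it Proof of (3).} An orbit $O\subset M$ is mapped by $\Phi$ to a conjugacy class. Over the pullback $O'$ to $G/T$, the bundle $F$ is trivial. So $K_*^T(F|_O)$ is a retract of $A\otimes K_*^T(O')$, and it is finitely generated. As $A$ is Noetherian, induction on the $G$-cells of $M$ shows that $\cN$ is finitely generated.

The quotient $(F\times PG)/\Omega G$ is $M\times PG$. Filter it by the skeleta of the alcove, through the end point of the path in the second factor of $F\times PG$. The $E^1$-term is the sum of the $K_*^T((F\times Y_\sigma)/\Omega G)$. There is a natural map to this group from $\cN\otimes_AK_*^T(Y_\sigma)$, where $A$ acts on the second factor through the antipode. The corresponding map for $Y'_\sigma$ is an isomorphism, because $(F\times Y'_\sigma)/\Omega G=F\times G/T$. By fact 4 the map for $Y_\sigma$ is a retract of it. So $E^1=\cN\otimes_AC_\bullet$ and $E^2={\rm Tor}^A(\cN,R_T)$. The vertex $0$ shows that the edge map is $p_*$. Q.E.D.

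\section{The Case of Rational Coefficients}

One of the classes $\Phi^*d\rho$ is always zero. The homotopy below is a variant of the path of Dirac structures in \cite{am}.

\begin{lemma} For every quasi-Hamiltonian space, $\Phi^*d(\g_\C)=0$ in $K^1_G(M)$.
\end{lemma}

\proof Choose an invariant metric on $M$. At $x\in M$ put $B={\rm Ad}_{\Phi(x)}^{-1}$ and $\theta=\Phi^*\theta^L$, and let $a:\g\to T_xM$ be the infinitesimal action. Then $\theta a=B-1$. By (\ref{mom}), a constant multiple of $\omega$ defines a skew endomorphism $\varpi$ with $\varpi a=\theta^*(1+B)$. On $T_xM\oplus\g$, for $0\le s\le1$, put
$$P(w,\xi)=\bigl(w,(1+B)\xi\bigr),\qquad Q_s(w,\xi)=\bigl(s\varpi w-s\theta^*(1+B)\xi,\ s\theta w+(1-B)\xi\bigr).$$
The two images of any vector are orthogonal, and they vanish together only at $0$. So $O_s=(P+Q_s)(P-Q_s)^{-1}$ is an orthogonal equivariant automorphism of $TM\oplus\g$. We have $O_0=1\oplus{\rm Ad}_\Phi$.

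The fixed space of $O_1$ is isomorphic to $\ker Q_1$. A pair $(w,\xi)$ lies in this kernel exactly when $w-a\xi\in\ker\varpi\cap\ker\theta=0$. So the fixed spaces have constant dimension and form a subbundle. On its orthogonal complement $O_1$ has no eigenvalue $1$, and so it is homotopic to $-1$. Thus the complexification of $O_1$ represents zero. Q.E.D.

\medskip
\noindent{\it Proof of Theorem 3.3.} Assume (a). The polynomials ${\rm tr}({\rm ad}\,\xi)^j$ then generate the invariant polynomials on $\g$. For $Spin(N)$ with $N$ odd, and for the symplectic group in dimension $N$, this is because for even $j$
$${\rm tr}({\rm ad}\,\xi)^j\equiv(N\mp2^{j-1})\,{\rm tr}\,\xi^j$$
modulo decomposables, with the sign $-$ and $+$ respectively. For $G_2$, $F_4$, $E_7$ and $E_8$ it is the fact that the index of the adjoint representation is nonzero in every fundamental degree; see \cite{me} and the tables in \cite{rsv}.

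The class $d\rho$ is a K\"unneth component of the bundle on $S^1\times G$ with clutching function $\rho$. So the $\rho$ with $\Phi^*d\rho=0$ form a $\lambda$-subring of $R$. By Lemma 7.1 it contains all $\psi^l(\g_\C)$. Their characters are $\sum_jl^j\,{\rm tr}({\rm ad}\,\xi)^j/j!$. By Vandermonde's determinant, their differentials span $\Q\otimes_R\Omega^1_{R/\Z}$, where $R\to\Q$ is the augmentation. So Proposition 4.2 applies to the augmentation ideal $\p$, and $K^T_*(M)_\p$ is free of rank $n$ by Lemma 4.1(3). Hence $\dim H^*(M;\Q)=n=\dim H^*(M^T;\Q)$. This is the usual criterion for (b).

Under (b), $H_G^*(M;\Q)$ embeds in $H_T^*(M^T;\Q)$. Since $\Phi$ is locally constant on $M^T$, we get (c).

Finally let $\sigma$ be a nontrivial diagram automorphism, and take the fused double \cite{amm} of the compact group $G\rtimes\langle\sigma\rangle$. Its component $M=G\sigma\times G$ is a quasi-Hamiltonian $G$-space, with
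$$\Phi(g\sigma,h)=g\,\sigma(h)\,g^{-1}h^{-1}.$$
For a primitive class $b\in H^*(G;\Q)$, the class $\Phi^*b$ is the pullback of $\sigma^*b-b$ from the second factor. This is nonzero for some $b$, since $\sigma$ moves some invariant polynomial. Every such $b$ extends to $H^{\rm odd}_G(G;\Q)$. So (c) fails. Q.E.D.

\section{The Case of a Surface}

Let $M$ be the product of $G^{2g}$ with finitely many conjugacy classes, and let $\Phi=\prod[a_j,b_j]\prod c_l$. This is quasi-Hamiltonian \cite{amm}, and $M^T$ is a finite union of tori. The homotopy between $\rho(g)\rho(h)\oplus1$ and $\rho(g)\oplus\rho(h)$ used in \cite{bz} shows that $d\rho$ is additive under multiplication. On a conjugacy class $d\rho$ vanishes, because the spectrum of $\rho$ is constant. So $\Phi^*d\rho=0$, and Theorem 3.1 applies. As $G$ is a retract of $G^2$, we recover the freeness of $K_G^*(G)$. Theorem 3.2 computes $K_G^*(Z)$ whenever the classes consist of elements of finite order.

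By contrast, take $G=SU(3)$ and $M=PSU(3)^2$, with the lifted commutator. Again $M^T$ is a torus. The torsion found in \cite{bz}, section 7, is present in $K_G^*(M)$. By Theorem 3.1 it is accounted for by the nonvanishing of $\Phi^*d\rho_1$ or $\Phi^*d\rho_2$.

We make everything explicit for a closed oriented surface $\Sigma$ of genus $g$, where $M=G^{2g}$ and $Z=\Hom(\pi_1\Sigma,G)$. A point $(x,\gamma)$ of $F$ defines a flat bundle on the $1$-skeleton of $\Sigma$ and an extension over the $2$-cell. This gives an equivariant $G$-bundle on $\Sigma\times F$. Orient $\Sigma$ so that its degree over $M^T_\lambda=T^{2g}$ is $\lambda$. Let $\eta_1,\dots,\eta_{2g}$ be a basis of $H^1(\Sigma;\Z)$ which is symplectic, so that $\eta_j\eta_{j+g}=[\Sigma]$ is the orientation class. A weight $\mu$ defines a line bundle on $\Sigma\times M^T_\lambda$ with
$$c_1=\langle\mu,\lambda\rangle[\Sigma]+\sum_j\eta_j\mu_j,\qquad\mu_j\in H^1(T^{2g};\Z).$$
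The Chern character identifies $K^*(T^{2g})$ with the exterior algebra on $2g$ copies of the weight lattice, $\mu_j$ being $\mu$ in the $j$-th copy. So $\cE$ is the ring of functions from $Q^\vee$ to $R_T$ tensored with this exterior algebra. Put $\vartheta_\mu=\sum_{j=1}^g\mu_{j+g}\mu_j$.

The bundle on $\Sigma\times F$ associated with $\rho=\sum m_\mu e^\mu$ has K\"unneth components
\begin{equation}\label{gens}
\rho,\qquad\sum m_\mu e^\mu\mu_j,\qquad I(\rho)=\sum m_\mu e^\mu\bigl(\langle\mu,\lambda\rangle+\vartheta_\mu\bigr).
\end{equation}
The last one satisfies (\ref{add}), as one checks on fixed points. By \cite{bz} and the K\"unneth formula, the middle ones generate $K_T^*(M)$ over $R_T$. Since $\psi^l\vartheta_\mu=l\vartheta_\mu$,
\begin{equation}\label{ext}
\Lambda_uI(\rho)=\prod_\mu\left((1+ue^\mu)^{\langle\mu,\lambda\rangle}\exp\frac{ue^\mu\,\vartheta_\mu}{1+ue^\mu}\right)^{m_\mu}.
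\end{equation}

\begin{Th} Let $D\subset\cE$ be the $R_T$-algebra generated by the functions {\rm(\ref{gens})} and the coefficients of {\rm(\ref{ext})}, for the fundamental representations. For all large $C$,
$$K_G^*(\Hom(\pi_1\Sigma,G))\cong\overline D^{\,W}/\cI_C.$$
The mapping class group acts on this ring through the linear action of $Sp(2g,\Z)$ on the $\mu_j$.
\end{Th}

\proof The isomorphism is Theorem 3.2. Mapping classes which fix a disc act on $M$ and preserve $\Phi$. So they act on $F$, and on each $M^T_\lambda=T^{2g}$ they act through $H^1(\Sigma;\Z)$. Q.E.D.

\medskip
For $g=1$ this is the integral equivariant $K$-theory of the space of commuting pairs, together with its action of $SL(2,\Z)$. For example let $G=SU(2)$, identify $Q^\vee$ with $\Z$, and put $q=e^\alpha$. In every genus the relations are produced by the powers $H_N=H_1^N$ of the single operator
$$(H_1y)(\lambda)=\frac{y(\lambda+1)}{(1-q^{-1})^2}+\frac{2\,y(\lambda)}{(1-q)(1-q^{-1})}+\frac{y(\lambda-1)}{(1-q)^2}.$$

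We have not removed the finite order condition from Theorem 3.2. It is used only to find a lattice point on the ray through $\beta$ in Lemma 5.3.

\end{document}
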